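\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Integer factorization statistics]{Integer factorization statistics and the characters of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function of the sizes of the prime factors of an integer determines a class function on every symmetric group. We show that the irreducible decomposition of these class functions solves the mean square sieve problem over $\ZZ$ at every level $x^t$ with $t<1$. The least possible error of an approximation with $j$ smooth variables is the mass carried by Young diagrams with more than a fraction $t$ of their boxes below row $j$. This gives one answer to Hyde's question on adapting polynomial factorization statistics to $\ZZ$, and extends a decomposition of Rodgers from $\FF_q[T]$ to the integers.
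\end{abstract}

\maketitle

\section{Introduction}

The factorization type of a degree $d$ polynomial over $\FF_q$ is a conjugacy class of $S_d$, so any function of it can be expanded in irreducible characters. Church, Ellenberg and Farb \cite{CEF} and Hyde \cite{Hyde} computed exact mean values from this expansion, using the cohomology of configurations in $\RR^2$ and $\RR^3$. Rodgers \cite{Rodgers} showed that for large $q$ the expansion also gives the variance in short intervals. An integer has no degree and no symmetric group attached to it. Hyde asked what the theory should be over $\ZZ$, and Rodgers asked the same about his decomposition.

Here is an example. Let $F(n)=1$ if $n$ has a prime factor larger than $\sqrt n$, and let $F(n)=0$ otherwise. How well can $F(n)$ be predicted from the small divisors of $n$? We will see that for $0<t<1$ the least mean square error
\[
\min_{\alpha}\ \frac1x\sum_{n\le x}\Big|F(n)-\sum_{m\mid n,\ m\le x^t}\alpha_m\Big|^2
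\]
converges as $x\to\infty$ to the following function.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l}
level & limiting error\\ \hline
$0<t\le \frac12$ & $\log 2-(\log 2)^2+t+\log(1-t)$\\
$\frac12\le t<1$ & $(1-t)^2/t-(\log t)^2$
\end{tabular}
\end{center}

The error starts at the variance of $F$, changes form at $t=\frac12$, and stays positive until $t=1$. The second row lies beyond Selberg's diagonalization, since the least common multiple of two divisors may then exceed $x$. Both rows come from permutations. Expand the indicator of having a cycle longer than $d/2$ in irreducible characters of $S_d$. The table records the limiting sum of the squared coefficients over diagrams with more than $td$ boxes below the first row.

To state the general result, let $\nabla=\{y_1\ge y_2\ge\dots\ge0:\sum y_i\le1\}$, which is compact in the product topology. Let $\PD(\vartheta)$ be the Poisson--Dirichlet measure on $\nabla$. For an integer $n$, let $\yy(n)\in\nabla$ list the numbers $\log p/\log n$ over the prime factors of $n$, with multiplicity. For $\sigma\in S_d$, let $\yy(\sigma)$ list the cycle lengths divided by $d$, and let $\ell(\sigma)$ be the number of cycles. Write $d_k$ for the $k$-fold divisor function and $\tau=d_2$.

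A \emph{factorization statistic on $\ZZ$} is a function
\[
F(n)=g(n)P(\yy(n))
\]
of the following kind. The function $g$ is multiplicative, takes the same value $z\ne0$ at every prime, and satisfies $|g|\le d_C$ for some integer $C$. The function $P:\nabla\to\CC$ is bounded, Borel, and continuous at $\PD(|z|^2)$-almost every point. Examples are the M\"obius function, the divisor functions $d_z$, and the indicator of the $n$ with no prime factor above $n^{1/u}$. To $F$ we attach the class functions
\[
F_d(\sigma)=z^{\ell(\sigma)}P(\yy(\sigma))\qquad(\sigma\in S_d).
\]
The two sides are normalized by
\[
Z(x)=\sum_{n\le x}|g(n)|^2,\qquad Z_d=\frac1{d!}\sum_{\sigma\in S_d}|z|^{2\ell(\sigma)}.
\]

Fix $B\ge0$. A \emph{Type $\mathrm I_j$ sum of level $x^t$} is a function on $n\le x$ of the form
\[
T(n)=\sum_{\substack{n=mn_1\cdots n_j\\ m\le x^t}}\alpha_m(\log n_1,\dots,\log n_j),
\]
where $\alpha_m$ is Lipschitz with constant $(\tau(m)\log x)^B$ on the simplex $\{\xi_i\ge0,\ \sum\xi_i\le\log(x/m)\}$. The size of $\alpha_m$ is not restricted. When $j=1$ and the $\alpha_m$ are constants, we call $T$ a \emph{truncated divisor sum}. For a partition $\lambda$, write $\lambda^{>j}=(\lambda_{j+1},\lambda_{j+2},\dots)$.

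\begin{thm}\label{thm main}
Let $F$ be a factorization statistic on $\ZZ$ and let $j\ge1$. The limit
\[
V_j(t)=\lim_{d\to\infty}\frac1{Z_d}\sum_{\substack{\lambda\vdash d\\ |\lambda^{>j}|>td}}|\langle F_d,\chi^\lambda\rangle|^2
\]
exists and is continuous for $0<t<1$. For every such $t$ and every fixed $B\ge C+j$,
\[
\inf_T\ \sum_{n\le x}|F(n)-T(n)|^2=\big(V_j(t)+o(1)\big)Z(x),
\]
where $T$ runs over the Type $\mathrm I_j$ sums of level $x^t$. For $j=1$ the same holds when $T$ runs over all truncated divisor sums of level $x^t$.
\end{thm}

Theorem \ref{thm main} is unconditional. By duality it measures exactly what a level of distribution says about $F$ in mean square. If $\sum_{n\le x,\,m\mid n}b_n=0$ for all $m\le x^t$, then
\[
\Big|\sum_{n\le x}b_nF(n)\Big|^2\le\big(V_1(t)+o(1)\big)Z(x)\sum_{n\le x}|b_n|^2,
\]
and the constant $V_1(t)$ is best possible.

Over $\FF_q[T]$ the same sum over diagrams is a variance. Our second theorem is an integer form of that statement. It uses the following input.
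\begin{itemize}
\item[(Z)] There is $\sigma_0<1$ such that no Dirichlet $L$-function vanishes in $\Re s>\sigma_0$.
\end{itemize}
The preprint \cite{OAI} proves (Z) with $\sigma_0=7/8$. We keep it as an explicit hypothesis. Put $S(\theta)=\sum_{n\le x}F(n)e(n\theta)$, and let $\mathcal F_Q$ be the set of reduced fractions modulo $1$ with denominator at most $Q$. Let $\Var(q)$ be the sum over $a\bmod q$ of the squared deviation of $\sum_{n\le x,\,n\equiv a}F(n)$ from its average over the classes $a'$ with $(a',q)=(a,q)$.

\begin{thm}\label{thm farey}
Assume \emph{(Z)}. If $7/12<\kappa<1$ and $Q=x^{\kappa+o(1)}$, then for every factorization statistic $F$,
\[
\frac1{|\mathcal F_Q|}\sum_{\theta\in\mathcal F_Q}|S(\theta)|^2=\big(V_1(1-\kappa)+o(1)\big)Z(x),
\]
and $\sum_{q\le Q}\Var(q)\ge(V_1(1-\kappa)+o(1))\,QZ(x)$. Under the generalized Riemann hypothesis both statements hold for $1/2<\kappa<1$.
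\end{thm}

The main difficulty in Theorem \ref{thm main} is that nothing bounds the coefficients of $T$. We average $T$ over permutations of primes of nearly equal size, which turns it into a symmetric function without increasing the error. We then rewrite that symmetric function with controlled coefficients. In the other direction, a ring homomorphism from symmetric functions to arithmetic functions turns the Jacobi--Trudi identity into an optimal approximation.

\subsection{Related work}
Hyde's request for a geometric explanation of his formula was answered by Petersen and Tosteson \cite{PT}. The closest precedent for our results is \cite{Rodgers}. There $d$ is fixed and $q\to\infty$. The variance of a statistic in short intervals is shown to be its mass on diagrams with short first row. Following a suggestion of Ellenberg, it is also identified with a squared distance to truncated divisor sums. Gorodetsky and Rodgers \cite{GR} recognized the $z$-measures in the case of $d_z$ and made conjectures over $\ZZ$.

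Over $\ZZ$, variances have been evaluated for particular functions. For $d_k$ see Rodgers and Soundararajan \cite{RS} and de la Bret\`eche and Fiorilli \cite{BF}. For $x^{1/u}$-smooth numbers with $u$ fixed, Harper \cite{Harper} gives an asymptotic when $Q\ge x/(\log x)^A$, and Mastrostefano \cite{Mast} gives lower bounds. The link between variances and minor arcs is developed by Harper and Soundararajan \cite{HS}. Theorem \ref{thm farey} is an additive relative of the asymptotic large sieve \cite{CIS}.

Several of our tools have earlier sources. The limiting spectral measure, and the use of sampling to compare different $S_d$, belong to the harmonic analysis of Kerov, Olshanski and Vershik \cite{KOV}. The substitution in Lemma \ref{lem division} is modelled on the identities of Linnik and Heath-Brown; compare the fragmentation of Ford and Maynard \cite{FM}. Our homomorphism sends complete symmetric functions to the generalized von Mangoldt functions used by Bombieri \cite{Bombieri}. We estimate smooth divisor sums by Fourier expansion, as in \cite[App.~D]{GT}.

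\subsection{Further questions}
We transfer the irreducible decomposition to $\ZZ$, but only at leading order. We do not obtain an analogue of the lower order terms that Hyde relates to $\RR^3$. Nor do we evaluate variances in short intervals, or for $\kappa\le1/2$. Theorem \ref{thm main} gives a meaning to the rows of a diagram, which suggests the following.

\begin{question}
Suppose some of the variables $n_i$ carry the M\"obius function. Is the least error then given by the mass outside a corresponding union of rows and columns?
\end{question}

\section{Character formulas over $\ZZ$}

Throughout, $g$, $P$ and $j$ are fixed, $\vartheta=|z|^2$, $L=\log x$, and $y_m=(\log m)/L$ for an integer $m$. By the Selberg--Delange theorem, $Z(x)\sim c_gxL^{\vartheta-1}$ with $c_g>0$. Since $\sum_{n\le x}d_C(n)^4\ll xL^{O(1)}$, a set of $O(x/L^{A})$ integers carries $o(Z(x))$ of the mass of $d_C^2$ once $A$ is large.

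\subsection{Symmetric functions}
We follow \cite[Ch.~I]{Mac}, writing $\zz_\rho$ for the order of the centralizer of a permutation of type $\rho$. A class function $f$ on $S_d$ is identified with $\sum_{\rho\vdash d}f(\rho)p_\rho/\zz_\rho$ in the ring $\Sym=\CC[p_1,p_2,\dots]$. Thus $\chi^\lambda=s_\lambda$ and $\|f\|^2=\sum_\rho|f(\rho)|^2/\zz_\rho$. For homogeneous $f$ and $f'$,
\begin{equation}\label{eq product}
(ff')(\sigma)=\sum_{U}f(\sigma|_U)\,f'(\sigma|_{U^c}),
\end{equation}
where $U$ runs over the unions of cycles of $\sigma$ of size $\deg f$. If every term of $ff'$ has at most $K$ parts, Cauchy--Schwarz gives
\begin{equation}\label{eq norm}
\|ff'\|^2\le2^K\|f\|^2\|f'\|^2.
\end{equation}
If $f$ and $f'$ involve disjoint sets of variables $p_i$, then $\|ff'\|=\|f\|\|f'\|$.

Let $y\in\nabla$ have sum $1$. Draw $N$ independent indices with law $y$, and let $Y\vdash N$ record their multiplicities. For a class function $f$ on $S_N$ put
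\[
P_f(y)=\EE\big[z^{-\ell(Y)}f(Y)\big].
\]
This is a polynomial in the power sums $\sum_iy_i^k$ with $k\ge2$, so it extends continuously to $\nabla$. If $y$ has law $\PD(\vartheta)$, then $Y=\rho$ with probability $\vartheta^{\ell(\rho)}/(\zz_\rho Z_N)$, by Kingman's theorem \cite[Ch.~2--3]{Pitman}. Jensen's inequality and the law of large numbers give
\begin{equation}\label{eq sampling}
\|P_f\|_{\PD}^2\le\|f\|^2/Z_N,\qquad \lim_{N\to\infty}\|P-P_{F_N}\|_{\PD}=0\quad\text{for continuous }P.
\end{equation}
Here $\|\cdot\|_{\PD}$ is the norm of $L^2(\PD(\vartheta))$.

\subsection{The spectral measure}
Call a permutation \emph{$b$-rough} if all its cycles are longer than $b$. Let $F_{d,b}$ be $F_d$ times the indicator of $b$-roughness. Let $Z_{d,b}$ be the part of the sum $Z_d$ coming from $b$-rough permutations. The case $b=0$ is allowed.

\begin{prop}\label{prop spectral}
Let $d\to\infty$ with $b/d\to0$.
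\begin{enumerate}
\item If a $b$-rough $\sigma\in S_d$ is chosen with probability proportional to $\vartheta^{\ell(\sigma)}$, then $\yy(\sigma)$ converges in law to $\PD(\vartheta)$.
\item The measure placing mass $|\langle F_{d,b},\chi^\lambda\rangle|^2/Z_{d,b}$ at $|\lambda^{>j}|/d$, for each $\lambda\vdash d$, converges weakly to a measure $\mathsf m_P$ that does not depend on the sequence $b$.
\item The measure $\mathsf m_P$ has no atom in $(0,1)$.
\end{enumerate}
\end{prop}

In particular $V_j(t)=\mathsf m_P((t,1])$ exists and is continuous on $(0,1)$.

\begin{proof}
(1) We have $\sum_kZ_{k,b}X^k=\exp(\vartheta\sum_{i>b}X^i/i)$. Put $M(k)=\sum_{i\le k}Z_{i,b}$. Differentiating gives $kZ_{k,b}=\vartheta M(k-b-1)$. Hence $M(k)\le(1+\vartheta/k)M(k-1)$, so $M(k-b-1)\sim M(k)$ for $k\gg d$. It follows that $M(k)/M(k-1)=1+(\vartheta+o(1))/k$, and so $M(uk)/M(k)\to u^\vartheta$ for $0<u\le1$.

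The cycle through a given point leaves $i<d-b$ other points with probability $Z_{i,b}/M(d-b-1)$. The permutation of those points has a law of the same kind. Iterating gives the stick-breaking construction of $\PD(\vartheta)$.

(2) The square root of the mass of any set is a seminorm in $P$, bounded by $\|F_{d,b}\|/Z_{d,b}^{1/2}$. By (1) this bound tends to $\|P\|_{\PD}$. So it suffices to prove (2) and (3) for a dense set of $P$.

Take $P$ continuous. Fix a partition $\rho$ with parts at least $2$, and let $\gamma$ be uniform in the class $(\rho,1^{d-|\rho|})$. With $\sigma$ as in (1),
\begin{equation}\label{eq moments}
\sum_\lambda\frac{|\langle F_{d,b},\chi^\lambda\rangle|^2}{Z_{d,b}}\,\frac{\chi^\lambda(\gamma)}{\chi^\lambda(1)}
=\EE\Big[z^{\ell(\sigma\gamma)-\ell(\sigma)}\,\mathbf 1_{\sigma\gamma\text{ is $b$-rough}}\,P(\yy(\sigma\gamma))\overline{P(\yy(\sigma))}\Big].
\end{equation}
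The integrand is bounded. The cycles of $\sigma\gamma$ are obtained by cutting those of $\sigma$ at $|\rho|$ random points and regluing the arcs. Suppose $\yy(\sigma)\to y$ with $\sum y_i=1$. Then the arrangement of these points and the normalized arc lengths converge in law to those of independent uniform points on circles of lengths $y_i$. The limiting arcs have positive length, so $\sigma\gamma$ is $b$-rough with probability tending to $1$. By (1), the right side of \eqref{eq moments} therefore has a limit independent of $b$.

We now use a theorem of Vershik and Kerov \cite{VK}. The Frobenius coordinates of $\lambda$, increased by $\frac12$ and divided by $d$, give a point $\omega_\lambda$ of the compact Thoma simplex $\Omega$. There are continuous functions $\pi_2,\pi_3,\dots$ separating the points of $\Omega$ such that, uniformly in $\lambda$,
\[
\chi^\lambda(\gamma)/\chi^\lambda(1)=\prod_i\pi_{\rho_i}(\omega_\lambda)+O_\rho(1/d).
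\]
By Stone--Weierstrass, our masses placed at the points $\omega_\lambda$ converge weakly on $\Omega$. Finally, $|\lambda^{>j}|/d$ is a continuous function of $\omega_\lambda$ up to $O(1/d)$.

(3) By \eqref{eq sampling} we may take $P=P_f$ with $f=\chi^\nu$ and $\nu\vdash N$. Sampling $N$ of the $d$ points without replacement changes $F_d$ by $O(|z|^{\ell}/d)$. The resulting class function is $\frac{N!}{d!}\,\mathcal U^{d-N}s_\nu$, where
\[
\mathcal U=zp_1+\sum_i ip_{i+1}\frac{\partial}{\partial p_i}
\]
inserts one new point into a permutation. This is Kerov's operator \cite{Okounkov}. It sends a Schur function to the sum of those obtained by adding one box $\square$, weighted by $z+c(\square)$, where $c$ is the content. So the coefficient of $s_\lambda$ is
\[
a(\lambda)=\frac{N!}{d!}\,\dim(\lambda/\nu)\prod_{\square\in\lambda/\nu}(z+c(\square)).
\]

The number $\dim(\lambda/\nu)/(d-N)!$ is the volume of the set of increasing fillings of $\lambda/\nu$ by numbers in $[0,1]$. Scaling the first row by $v\le1$ preserves this set. Hence all entries of the first row are at most $v$ with probability at least $v^{\lambda_1}$. Integrating over $v$, we see that adding a box to the first row multiplies the volume by at least $1/(\lambda_1+1)$. It therefore multiplies $|a(\lambda)|$ by at least $1-O(1/\lambda_1)$.

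If $|\lambda^{>j}|/d$ is near $t<1$, then $\lambda_1\gg d$. Adding up to $d$ boxes to the first row loses only a bounded factor in $|a(\lambda)|^2/Z_d$, and it does not change $\lambda^{>j}$. Letting $d\to\infty$ gives $\mathsf m_P(\{t/u\})\gg\mathsf m_P(\{t\})$ for all $u\in[1,2]$. Since $\mathsf m_P$ is finite, $\mathsf m_P(\{t\})=0$ for $0<t<1$.
\end{proof}

\subsection{Removing short cycles}
Let $\Sym'=\CC[p_i:i>b]$, and put
\[
H=\sum_kh_k=H'H'',\qquad H'=\sum_kh'_k=\exp\sum_{i>b}\frac{p_i}i,\qquad H''=\exp\sum_{i\le b}\frac{p_i}i.
\]
Thus $h'_k$ is the indicator of the $b$-rough permutations in $S_k$. In degree $d$ define
\begin{align*}
I(t)&=\operatorname{span}\{s_\lambda:|\lambda^{>j}|\le td\},\\
J(t)&=\operatorname{span}\{A\,h'_{k_1}\cdots h'_{k_j}:A\in\Sym'\text{ homogeneous of degree at most }td\}.
\end{align*}

\begin{lem}\label{lem division}
Fix $\eps>0$, and let $d\to\infty$ with $b\ge1$ and $K:=d/b\ge\log d$. Uniformly, every $T\in J(t)$ lies within $o(\|T\|)$ of $I(t+2j\eps)$.
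\end{lem}

\begin{proof}
Assume $\|T\|=1$. Call a homogeneous element of $\Sym'$ of degree at most $d$ \emph{tame} if its norm is $e^{O(K)}$. A sum of $d^{O(1)}$ tame elements is tame. By \eqref{eq norm}, so is a product of boundedly many, if its degree is at most $d$.

Let $\mathcal R=\CC[p_i:b<i\le\eps d]=\CC[h'_i:b<i\le\eps d]$, and let $H_{\mathcal R}=\exp\sum_{b<i\le\eps d}p_i/i$. The homogeneous components of $H_{\mathcal R}^{\pm1}$ have norm at most $1$. We have
\[
\sum_{i>\eps d}\frac{p_i}i=\sum_{l\ge1}\frac{(-1)^{l-1}}l\Big(\frac{H'-H_{\mathcal R}}{H_{\mathcal R}}\Big)^l.
\]
Since $H'-H_{\mathcal R}$ has no terms of degree at most $\eps d$, only $l\le1/\eps$ matters up to degree $d$. So each $p_i$ with $\eps d<i\le d$ is a polynomial in the $h'_k$ with $k>\eps d$, having tame coefficients in $\mathcal R$.

Write $T=\sum p_\rho r_\rho$ with $r_\rho\in\mathcal R$, where $\rho$ runs over the $d^{O(1)}$ partitions of size at most $d$ with all parts above $\eps d$. The terms are orthogonal, so $\|r_\rho\|\le1$. Substitution gives $T=\sum h'_\rho T_\rho$ over the same partitions, with tame $T_\rho\in\mathcal R$. This expansion is unique, because the $h'_k$ with $k>\eps d$ are algebraically independent over $\mathcal R$. As $T\in J(t)$, it follows that $T_\rho=0$ unless $\rho_1+\dots+\rho_j\ge(1-t-j\eps)d$. Thus
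\begin{equation}\label{eq division}
T=\sum_{k_1,\dots,k_j}A_k\,h'_{k_1}\cdots h'_{k_j},\qquad A_k\text{ tame},\quad\deg A_k\le(t+j\eps)d.
\end{equation}

Let $E$ be the part of $1/H''$ of degree at most $\eps d$. In \eqref{eq division}, replace each $h'_{k_i}$ by the degree $k_i$ part of $EH$. By Pieri's rule the result lies in $I(t+2j\eps)$.

To bound the change, write $EH=H'(1+W)$. The series $W=EH''-1$ has only terms of degree above $\eps d$, and its coefficients in the basis $p_\rho$ are dominated by those of $(H'')^2$. So the change is a sum of $d^{O(1)}$ products of a tame element with some $w\in\CC[p_1,\dots,p_b]$. Each $w$ has degree $u>\eps d$ and satisfies $|w(\rho)|\le(2j)^{\ell(\rho)}$. With $X=K^{1/b}$,
\[
\|w\|^2\le X^{-u}\exp\Big(4j^2\sum_{i\le b}\frac{X^i}i\Big)\le K^{-\eps K}e^{O(K)}.
\]
The change therefore has norm at most $K^{-\eps K/2}e^{O(K)}=o(1)$.
\end{proof}

\subsection{From integers to permutations}
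Let $A$ be a constant, large in terms of $B$, $C$ and $j$. Put
\[
\delta=L^{-A},\qquad b=\lfloor\sqrt L/\delta\rfloor,\qquad\deg p=\lceil(\log p)/\delta\rceil,
\]
and extend $\deg$ additively. Let $\mathcal P_d$ be the set of squarefree integers of degree $d$ whose prime factors all have degree above $b$. Each has a \emph{type} $\rho\vdash d$, formed by the degrees of its prime factors. We use types to evaluate class functions on $\mathcal P_d$.

If $d\delta\le L$, a type has at most $2\sqrt L$ parts. By the prime number theorem there are $M_i=(1+O(\delta))e^{i\delta}/i$ primes of each degree $i>b$. Hence, uniformly for $\rho=(i^{m_i})\vdash d$ with all parts above $b$,
\begin{equation}\label{eq count}
\#\{n\in\mathcal P_d\text{ of type }\rho\}=\prod_i\binom{M_i}{m_i}=(1+o(1))\frac{e^{d\delta}}{\zz_\rho}.
\end{equation}

\begin{prop}\label{prop block}
Fix $\eps>0$. Suppose $d\delta\le L$ and $d\delta\sim L$. Let $f\in\Sym'$ have degree $d$, and let
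\[
T(n)=\sum_{n=mn_1\cdots n_j,\ m\le x^t}\beta(m;\deg n_1,\dots,\deg n_j)
\]
with $\beta$ arbitrary. Then, uniformly in $f$ and $\beta$,
\[
\sum_{n\in\mathcal P_d}|f(n)-T(n)|^2\ge e^{d\delta}\Big(\sum_{|\lambda^{>j}|>(t+\eps)d}|\langle f,\chi^\lambda\rangle|^2-o(\|f\|^2)\Big).
\]
\end{prop}

\begin{proof}
The group permuting the primes of each degree acts on $\mathcal P_d$, and its orbits are the types. It fixes $f$, so averaging $T$ over it does not increase the left side. The average has the same form as $T$, with a coefficient depending on $m$ only through its type. That coefficient vanishes unless $\deg m\le tL/\delta+2\sqrt L\le(t+\eps/2)d$. By \eqref{eq product}, the average lies in $J(t+\eps/2)$.

By \eqref{eq count}, the left side is at least $(1+o(1))e^{d\delta}\|f-T_0\|^2$, where $T_0$ is the orthogonal projection of $f$ to $J(t+\eps/2)$. We have $\|T_0\|\le\|f\|$ and $d/b\sim\sqrt L\ge\log d$. By Lemma \ref{lem division}, $T_0$ lies within $o(\|f\|)$ of $I(t+\eps)$.
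\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm main}]
A \emph{block} is a set $s\mathcal P_d$, where all prime factors of $s$ have degree at most $b$, and
\[
\log s\le L^{3/4},\qquad x/L\le se^{d\delta}\le x.
\]
The blocks are disjoint subsets of $[1,x]$, and each has $d\delta\sim L$. Consider $n\in(x/L,x]$ outside all blocks. Then $n>x(1-2\delta\sqrt L)$, or $n$ is divisible by the square of a prime of degree above $b$, or the part of $n$ made of primes of degree at most $b$ exceeds $\exp(L^{3/4})$. By Rankin's trick the last case holds for $O(xL\exp(-L^{1/4}))$ integers. So the blocks carry all but $o(Z(x))$ of the mass of $|g|^2$.

By \eqref{eq count}, the block $s\mathcal P_d$ carries mass $(1+o(1))|g(s)|^2e^{d\delta}Z_{d,b}$. For $n'\in\mathcal P_d$ of type $\rho$, we have $\yy(sn')=\rho/d+o(1)$ in the supremum norm. Proposition \ref{prop spectral}(1) now shows that
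\begin{equation}\label{eq billingsley}
\yy(n)\text{ converges in law to }\PD(\vartheta)\text{ when $n\le x$ has weight }|g(n)|^2,
\end{equation}
a known form of Billingsley's theorem \cite{EG}. Thus we may assume that $P$ is continuous in both halves of Theorem \ref{thm main}.

On a block, replace $F(sn')$ by $g(s)F_{d,b}(n')$. In the sum defining $T(sn')$, write $n_i=s_in_i'$ with $s_i\mid s$ and $n_i'\mid n'$, and replace $\log n_i$ by $\log s_i+\delta\deg n_i'$. This changes $T(n)$ by $O(\delta L^{B+1}\tau(n)^{B+j})$. Summed over all blocks, both changes have squared norm $o(Z(x))$, since $A$ is large. Apply Proposition \ref{prop block} to each block, and then Proposition \ref{prop spectral}. We get
\[
\sum_{n\le x}|F(n)-T(n)|^2\ge\big(V_j(t+\eps)-o(1)\big)Z(x).
\]
Now let $\eps\to0$. This argument works for every fixed $B$.
\end{proof}

\subsection{From permutations to integers}
Define a ring homomorphism $\Phi$ from $\Sym$ to arithmetic functions under Dirichlet convolution by
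\[
\Phi(p_i)(n)=\frac{\Lambda(n)(\log n)^{i-1}}{(i-1)!\,L^i}.
\]
Then $\sum_k\Phi(h_k)X^k$ has Dirichlet series $\zeta(s-X/L)/\zeta(s)$. Hence
\begin{equation}\label{eq hk}
(1*\Phi(h_k))(n)=y_n^k/k!.
\end{equation}
Let $n^\flat$ be the product of the primes dividing $n$ exactly once. Let $g^*$ be multiplicative, with $g^*(p)=|z|$ and $g^*(p^a)=d_C(p^a)$ for $a\ge2$.

\begin{lem}\label{lem phi}
For a class function $f$ on $S_N$ and $n\le x$,
\[
N!\,(g*\Phi(f))(n)=g(n)P_f(\yy(n))+O_f\big(g^*(n)(1-y_{n^\flat})\big).
\]
The error term has squared norm $o(Z(x))$ over $n\le x$.
\end{lem}

\begin{proof}
By linearity take $f=p_\rho/\zz_\rho$. The left side is a sum over $\ell(\rho)$-tuples of prime powers whose product divides $n$. The tuples of primes dividing $n^\flat$ contribute
\[
g(n)\,z^{-\ell(\rho)}\frac{N!}{\prod_i\rho_i!}\,m_\rho(y_p:p\mid n^\flat),
\]
where $m_\rho$ is the monomial symmetric function. Replacing its argument by $\yy(n)$ gives $g(n)P_f(\yy(n))$, and moves the argument by $1-y_{n^\flat}$ in $\ell^1$. Every other tuple contains a divisor of $n/n^\flat$. Since $\Phi(p_i)\le\Lambda/L$ on $[1,x]$, those tuples contribute $O_f(g^*(n)\,y_{n/n^\flat})$.

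Finally, $\sum_{n\le x}g^*(n)^2\ll Z(x)$, and $1-y_{n^\flat}\le L^{-1/2}$ for all but $O(xe^{-\sqrt L/4})$ integers $n\le x$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm main}]
Let $P$ be continuous and fix a small $\eps>0$. We construct an approximation of level $x^{t+2\eps}$ from a single group $S_N$, letting $x\to\infty$ before $N\to\infty$.

\emph{Step 1: an approximation on $S_N$.} Let $D=\lceil N^{1/4}\rceil$, and let $f$ be the projection of $F_N\mathbf 1_{\ell\le D}$ to $I(t)$ in degree $N$. Under the weights $\vartheta^\ell$ the mean number of cycles is $O(\log N)$. Hence, as $N\to\infty$,
\begin{equation}\label{eq f}
\|F_N-f\|^2=(V_j(t)+o(1))Z_N.
\end{equation}
By the Murnaghan--Nakayama rule, every diagram occurring in $f$ has Durfee square of side at most $D$. Such a diagram has at most $2D$ rim hooks of any given length.

Expand each Jacobi--Trudi determinant along its first $j$ rows. The complementary minors are skew Schur functions with outer shape $\lambda^{>j}$, whose values are at most $(2D)^{\ell}$ by the same rule. As there are $e^{O(\sqrt N)}$ diagrams, we obtain
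\begin{equation}\label{eq JT}
f=\sum_kA_k\,h_{k_1}\cdots h_{k_j},\qquad k_0:=\deg A_k\le tN,\qquad|A_k(\rho)|\le e^{O(\sqrt N)}(2D)^{\ell(\rho)}.
\end{equation}

\emph{Step 2: transfer to $\ZZ$.} Define $u$ by $g=u*d_j$, so that $|u|\le d_{C+j}$. For a function $\eta$ put
\[
T_\eta(n)=N!\sum_k\ \sum_{n=mn_1\cdots n_j}\eta(y_m)\,(u*\Phi(A_k))(m)\prod_{i=1}^j\frac{v_i^{k_i}}{k_i!},
\]
where $v_i=y_{n_i}$ for $i<j$ and $v_j=1-y_m-v_1-\dots-v_{j-1}$. Note that $v_j=y_{n_j}+(1-y_n)$. By \eqref{eq hk},
\[
T_1(n)=N!\sum_{l\ge0}\frac{(1-y_n)^l}{l!}(g*\Phi(f_l))(n),
\]
where $f_l$ is obtained from \eqref{eq JT} by replacing $h_{k_j}$ with $h_{k_j-l}$. By Lemma \ref{lem phi}, $T_1(n)-g(n)P_f(\yy(n))$ has squared norm $o(Z(x))$.

Now take $\eta$ smooth, equal to $1$ up to $t+\eps$ and to $0$ beyond $t+2\eps$. Then $T_\eta$ is a Type $\mathrm I_j$ sum of level $x^{t+2\eps}$ for large $x$, because its coefficients and their Lipschitz constants are $O_N(d_{C+j}(m))$. For $j=1$ it is a truncated divisor sum. We claim that
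\begin{equation}\label{eq tail}
\sum_{n\le x}|T_{1-\eta}(n)|^2\ll e^{-cN}Z(x),
\end{equation}
where $c>0$ and the implied constant are independent of $N$. Given this, \eqref{eq sampling}, \eqref{eq billingsley} and \eqref{eq f} yield
\[
\limsup_{x\to\infty}\frac{\|F-T_\eta\|}{Z(x)^{1/2}}\le\|P-P_{F_N}\|_{\PD}+\frac{\|F_N-f\|}{Z_N^{1/2}}+O(e^{-cN/2}).
\]
The right side tends to $V_j(t)^{1/2}$. The theorem then follows from the continuity of $V_j$.

\emph{Step 3: proof of \eqref{eq tail}.} Write $m=rn_0$, where $\Phi(A_k)$ is evaluated at $r$ and $u$ at $n_0$. Fix $k$ and $r$, put $v_0=\max(y_r,t+\eps)$, and consider
\[
\Psi=\frac{N!}{k_0!\cdots k_j!}\,v_0^{k_0}v_1^{k_1}\cdots v_j^{k_j}\,\big(1-\eta(y_r+y_{n_0})\big)
\]
as a function of the real variables $y_{n_0},\dots,y_{n_{j-1}}$. We need it on the simplex where they are nonnegative with sum at most $1-y_r$. Within distance $\eps'$ of this simplex, and on the support of the last factor, we have $\sum_{i\ge1}|v_i|\le1-v_0+O(\eps')$. There
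\[
|\Psi|\ll\binom N{k_0}v_0^{k_0}\big(1-v_0+O(\eps')\big)^{N-k_0}\ll e^{-cN}
\]
by Hoeffding's inequality, if $\eps'$ is small in terms of $\eps$ and $j$. We used that $k_0\le tN$ and $v_0\ge t+\eps$. A derivative of fixed order is a sum of similar terms with boundedly fewer trials, times $N^{O(1)}$. So it satisfies a bound of the same form.

After multiplying by a smooth cutoff to this neighbourhood, we have $\widehat\Psi(\xi)\ll_{A'}e^{-cN}(1+|\xi|)^{-A'}$ for every fixed $A'$, uniformly in $k$ and $r$. Fourier inversion gives
\[
T_{1-\eta}(n)=\sum_k\sum_{r\mid n}\frac{k_0!}{v_0^{k_0}}\,\Phi(A_k)(r)\int_{\RR^j}\widehat\Psi(\xi)\,g_\xi(n/r)\,d\xi,
\]
where
\[
g_\xi(n)=\sum_{n=n_0n_1\cdots n_j}u(n_0)\prod_{l=0}^{j-1}n_l^{\,i\xi_l/L}.
\]
The function $g_\xi$ is multiplicative, with $|g_\xi|\le d_{C+2j}$ and $g_\xi(p)=z+O(\min(1,|\xi|y_p))$.

For $X\ge0$, let $w_X$ have Dirichlet series $(\zeta(s)/\zeta(s+X/L))^{2D}$. It is nonnegative, increasing in $X$, and at most $d_{2D}$. The power series $r^{X/L}w_X(r)$ in $X$ has nonnegative coefficients. By \eqref{eq JT}, $|\Phi(A_k)(r)|$ is at most $e^{O(\sqrt N)}$ times its coefficient of $X^{k_0}$. Evaluate the series at $X=k_0/v_0\le N$, where $r^{X/L}\le e^{k_0}$. Stirling's formula gives
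\[
k_0!\,v_0^{-k_0}\,|\Phi(A_k)(r)|\le e^{O(\sqrt N)}w_N(r).
\]
Therefore, with $G_\xi=w_N*|g_\xi|$,
\begin{equation}\label{eq pointwise}
|T_{1-\eta}(n)|\le e^{-cN+O(\sqrt N)}\int(1+|\xi|)^{-A'}G_\xi(n)\,d\xi.
\end{equation}

The function $G_\xi$ is multiplicative, and $G_\xi^2\le d_{M}$ with $M=(2D+C+2j)^2\ll\sqrt N$. At primes,
\[
G_\xi(p)\le|z|+O(\min(1,|\xi|y_p))+2D\min(1,Ny_p).
\]
Mertens' estimates give
\[
\sum_{p\le x}G_\xi(p)^2/p\le\vartheta\log L+O(\log(2+|\xi|))+O(M\log N).
\]
By \cite[Thm.~01]{HT}, a nonnegative multiplicative function $h$ satisfies
\[
\sum_{n\le x}h(n)\le(a_1+a_2+1)\frac xL\sum_{n\le x}\frac{h(n)}n,
\]
where $a_1=\sup_v v^{-1}\sum_{p\le v}h(p)\log p$ and $a_2=\sum_{p,\,a\ge2}h(p^a)p^{-a}\log p^a$. For $h=G_\xi^2$ both constants are $e^{O(M)}$. The Euler factors with $p\le2M$ have product $e^{O(M\log M)}$. Each remaining factor is $1+G_\xi(p)^2/p+O(M^2/p^2)$. Hence
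\[
\sum_{n\le x}G_\xi(n)^2\le e^{O(\sqrt N\log N)}(1+|\xi|)^{O(1)}Z(x),
\]
with an exponent of $1+|\xi|$ that depends only on $z$ and $j$. Take $A'$ large in \eqref{eq pointwise} and apply Minkowski's inequality. This proves \eqref{eq tail}.
\end{proof}

\subsection{Exponential sums}
We now deduce Theorem \ref{thm farey}. For real $\theta$, let $\|\theta\|$ be its distance to $\ZZ$. Define the minor arcs
\[
\mathfrak m(t)=\{\theta\in\RR/\ZZ:\ \|r\theta\|>x^{t-1}\text{ for all }1\le r\le x^t\}.
\]
We use Huxley's density theorem \cite{Huxley}. For $\sigma\ge\frac12$, the $L$-functions of primitive characters of conductor at most $R$ have in total
\begin{equation}\label{eq density}
\ll_\eps(R^2U)^{a(1-\sigma)+\eps}
\end{equation}
zeros with real part at least $\sigma$ and height at most $U$, where $a=12/5$. Under the generalized Riemann hypothesis we may take $a=2$.

\begin{prop}\label{prop minor}
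Assume \emph{(Z)}. For $0<t<1/a$ we have $\int_{\mathfrak m(t)}|S|^2=(V_1(t)+o(1))Z(x)$.
\end{prop}

\begin{proof}
Put $R=x^t$. For the upper bound, take the truncated divisor sum constructed above at level $M=Rx^{-\eps}$. Its exponential sum is at most $x^{o(1)}\sum_{m\le M}\min(x/m,\|m\theta\|^{-1})$. This has integral $Mx^{o(1)}$, and it is at most $x^{1+o(1)}/R$ on $\mathfrak m(t)$ by \cite[Lem.~2.2]{Vaughan}. So its square has integral $o(Z(x))$ over $\mathfrak m(t)$. The upper bound follows from Parseval's identity and Theorem \ref{thm main}, on letting $\eps\to0$.

For the lower bound, we show that the major arc part of $F$ is close to a Type $\mathrm I_1$ sum. By Parseval and \eqref{eq billingsley}, we may assume that $P$ is a polynomial in the power sums. We may also replace $F(n)$ in $S$ by $f(n)=F(n)W(n/x)$, with $W$ smooth and compactly supported in $(0,1)$. For a Dirichlet character $\chi$ modulo $r$, put
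\begin{gather*}
c_\chi(n)=\sum_{h\bmod r}\bar\chi(h)e(hn/r),\\
S_\chi(\beta)=\sum_nf(n)c_\chi(n)e(n\beta),\qquad M_\chi(\xi)=\sum_nf(n)c_\chi(n)n^{-i\xi}.
\end{gather*}
For the principal character modulo $r$ we write $c_r$ and $S_r$. For $(h,r)=1$ we have $S(h/r+\beta)=\varphi(r)^{-1}\sum_\chi\chi(h)S_\chi(\beta)$.

Let $Y$ be a large power of $L$, and set
\[
T(n)=\sum_{r\le R}\frac{c_r(n)}{\varphi(r)}\int_{|\beta|\le Y/x}S_r(\beta)e(-n\beta)\,d\beta.
\]
We have $c_r(n)=\sum_{m\mid(n,r)}m\,\mu(r/m)$ and $|S_r|\le x(\tau(r)L)^{O(1)}$. So $T$ is a Type $\mathrm I_1$ sum of level $R$ for some fixed $B$. The arcs $|\theta-h/r|\le RY/(rx)$ with $r\le R$ are disjoint, and their complement lies in $\mathfrak m(t)$. By Parseval,
\[
\sum_{n\le x}|f(n)-T(n)|^2\le\int_{\mathfrak m(t)}|S|^2+\mathcal E,\qquad\mathcal E=\sum_{r\le R}\frac1{\varphi(r)}\sum_{\chi\bmod r}\int|S_\chi(\beta)|^2\,d\beta.
\]
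The last integral is over $|\beta|\le RY/(rx)$, with $|\beta|\le Y/x$ omitted when $\chi$ is principal. By Theorem \ref{thm main}, it suffices to show $\mathcal E=o(Z(x))$.

\emph{A bound for $M_\chi$.} Let $\chi$ be induced by the primitive character $\psi$ modulo $r_0$, with $r=r_0k$. Let $\sigma=\sigma(\psi,\xi)$ be the larger of $\frac12$ and the largest real part of a zero of $L(s,\psi)$ whose height is within $x^\eps$ of $\xi$. We claim that for $r\le R$ and $|\xi|\le x$,
\begin{equation}\label{eq mellin}
M_\chi(\xi)\ll r_0^{1/2}k^{1-\sigma}x^{\sigma+O(\eps)}+\mathbf 1_{r_0=1}\,\frac{x(\tau(r)L)^{O(1)}}{1+|\xi|}.
\end{equation}
Indeed, $c_\chi(n)$ is the Gauss sum of $\bar\psi$ times $\sum_{m\mid(n,k)}m\,\mu(k/m)\bar\psi(k/m)\psi(n/m)$. Also $P(\yy(n))$ is a combination of powers of $1/\log n$, which we absorb into $W$, times products $\Pi(n)$ of additive functions $\sum_{p^v\parallel n}v(\log p)^l$. Such a product is a derivative of a family of multiplicative functions. Comparing Euler products shows that $\sum_ng(mn)\Pi(mn)\psi(n)n^{-s}$ equals $L(s,\psi)^z$ times a polynomial in the derivatives of $\log L(s,\psi)$. The coefficients of this polynomial are holomorphic and $\ll(\tau(m)L)^{O(1)}$ for $\Re s\ge\frac12+\eps$.

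In the region $\Re s\ge\sigma+\eps/2$, $|\Im s-\xi|\le x^\eps/2$, we have $\log L(s,\psi)=o(\log x)$. This follows from the Borel--Carath\'eodory and three circles theorems, as in \cite[\S14.2]{Titchmarsh}. For $\psi=1$ we apply them to $(s-1)\zeta(s)/s$. Use Mellin inversion, and move the part of the contour at these heights to $\Re s=\sigma+\eps$. This contributes $(x/m)^\sigma x^{O(\eps)}$, and the rest is negligible because $W$ is smooth. For $\psi=1$ there is also a loop at distance $1/L$ around $[\sigma+\eps,1]$. Summing over $m\mid k$ gives the two terms of \eqref{eq mellin}.

\emph{The bound for $\mathcal E$.} Choose a smooth $W_1$, compactly supported in $(0,\infty)$ and equal to $1$ on the support of $W$. Then
\[
S_\chi(w/x)=\int\mathcal K(w,\xi)\,x^{i\xi}M_\chi(\xi)\,d\xi,\qquad\mathcal K(w,\xi)=\frac1{2\pi}\int W_1(v)e(wv)v^{i\xi-1}\,dv.
\]
The kernel $\mathcal K$ is bounded on $L^2(\RR)$, by Plancherel applied twice. Unless $|\xi|\asymp|w|$, it decays faster than any power of $1+|w|+|\xi|$. So we may discard $|\xi|>Rx^\eps/r$, and for principal $\chi$ we may also discard $|\xi|\le\sqrt Y$.

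The second term of \eqref{eq mellin} then contributes $xL^{O(1)}Y^{-1/2}=o(Z(x))$ to $\mathcal E$. The first term contributes
\[
\ll x^{1+O(\eps)}\sum_{k\le R}\frac1k\sum_{r_0\le R/k}\ \sum_{\psi\bmod r_0}\ \int_{|\xi|\le Rx^\eps/(kr_0)}(k/x)^{2(1-\sigma(\psi,\xi))}\,d\xi.
\]
Apply \eqref{eq density} to dyadic ranges of $r_0$. The pairs $(\psi,\xi)$ with $\sigma(\psi,\xi)\ge\sigma$ have total measure at most $x^{O(\eps)}(R/k)^{2a(1-\sigma)}$. By (Z), the contribution is $\ll x^{1+O(\eps)}(R^a/x)^{2(1-\sigma_0)}$. This saves a power of $x$ when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm farey}]
Put $t=1-\kappa$ and $\Delta=1/(xL)$, and fix a small $\eps>0$. Let $\mathcal N(\theta)$ count the points of $\mathcal F_Q$ in $[\theta,\theta+\Delta]$. These points are $Q^{-2}$-spaced, so $\mathcal N\ll\Delta Q^2$. Therefore
\[
\Big|\sum_{\theta\in\mathcal F_Q}|S(\theta)|^2-\frac1\Delta\int\mathcal N|S|^2\Big|\ll\Delta Q^2\int|SS'|\ll\Delta Q^2xZ(x)=o(Q^2Z(x)).
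\]

If $\theta\notin\mathfrak m(t-\eps)$, the interval lies within $2x^{t-\eps-1}/r$ of a fraction with denominator $r$. Every other point of $\mathcal F_Q$ is at least $1/(rQ)$ from that fraction. So $\mathcal N(\theta)\le1=o(\Delta Q^2)$.

Now let $\theta\in\mathfrak m(t+\eps)$. Dirichlet's theorem gives a reduced fraction $h/q_0$ within $q_0^{-2}$ of $\theta$, with $x^{t+\eps}<q_0\le x^{\kappa-\eps}$. Split the denominators into runs of length $q_0$. For $U\le Q$, the number of fractions in the interval with denominator at most $U$, not necessarily reduced, is
\[
\tfrac12\Delta U^2+O(U/q_0+\Delta q_0U+1).
\]
It is zero for $U\le x^{t+\eps}$. M\"obius inversion gives $\mathcal N(\theta)=(1+o(1))\Delta|\mathcal F_Q|$.

By Proposition \ref{prop minor}, the remaining $\theta$ contribute $(V_1(t-\eps)-V_1(t+\eps)+o(1))Z(x)$ to $\int|S|^2$. Letting $\eps\to0$ proves the first assertion.

For the second, Parseval modulo $q$ gives $\Var(q)=q^{-1}\sum_{r\mid q}E(r)$, where
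\[
E(r)=\sum_{(h,r)=1}|S(h/r)|^2-\frac1{\varphi(r)}\Big|\sum_{n\le x}F(n)c_r(n)\Big|^2\ge0.
\]
The subtracted terms sum to $x^{2+o(1)}=o(Q^2Z(x))$ over $r\le Q$. Keep only the terms with $q/r\le K$ and $r>Q/K^2$, and use the first assertion with partial summation. Letting $K\to\infty$ gives the constant $\frac6{\pi^2}\sum_kk^{-2}\,V_1(t)=V_1(t)$.
\end{proof}

\section{Examples}

\subsection{A large prime factor}
We return to the example in the introduction. More generally, take $g=1$ and $P(y)=\sum_iy_i\,\phi(y_i)$, where $\phi$ is Riemann integrable and vanishes near $0$. Then $F_d=d^{-1}\sum_i\phi(i/d)\,p_ih_{d-i}$. By the Murnaghan--Nakayama rule, the only nontrivial constituents are $\lambda=(a,b,1^c)$ with $b\ge1$, and
\[
\langle F_d,\chi^\lambda\rangle=\frac{(-1)^c}d\big(\phi(s)-\phi(v)\big),\qquad s=\frac{d-a}d,\quad v=\frac{d-b+1}d.
\]
The Riemann sums converge to
\[
V_1(t)=\iint_{\substack{t<s<v<1\\ s+v>1}}|\phi(s)-\phi(v)|^2\,ds\,dv,\qquad
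V_j(t)=\iint_{\substack{s<v<1\\ s+v>1+t}}|\phi(s)-\phi(v)|^2\,ds\,dv
\]
for $j\ge2$. Taking $\phi(v)=\mathbf 1_{v>1/2}/v$ gives the table in the introduction. A second smooth variable reduces the error, and further ones do not.

Adding a constant to $F$ changes only the trivial constituent. So the same table applies to the integers $n$ with no prime factor above $\sqrt n$. As $t\to0$ it tends to $(1-\log2)\log2$, which agrees with Harper's variance \cite{Harper} for moduli close to $x$.

\subsection{Divisor functions}
For $F=d_z$, the hook content formula gives
\[
\langle F_d,\chi^\lambda\rangle=\prod_{\square\in\lambda}\frac{z+c(\square)}{\mathrm{hook}(\square)}.
\]
The normalized squares form the $z$-measure of \cite{KOV}. Thus $V_j(t)$ is the limiting probability, under that measure, that the first $j$ rows hold less than a fraction $1-t$ of the boxes. For real $z>0$ with $z\neq1$, $V_1(t)$ is the function $F_z(1-t)$ that Gorodetsky and Rodgers \cite{GR} found over $\FF_q[T]$. If $z=k>j$ is an integer, only diagrams with at most $k$ rows occur. The Weyl dimension formula then shows that $V_j(t)=0$ exactly when $t\ge1-j/k$.

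\subsection{The sign representation}
For the M\"obius and Liouville functions we have $F_d=\pm\mathrm{sgn}$, whose diagram is a single column. So $V_j(t)=1$ for all $j$ and all $t<1$. These functions are asymptotically orthogonal to every Type $\mathrm I_j$ sum of level $x^{t}$, however large its coefficients.

\subsection{Primes}
The indicator $\mathbf 1_{\mathbb P}$ of the primes is not covered by Theorem \ref{thm main}, but Proposition \ref{prop block} applies to it on the blocks with $s=1$. Its class function is $p_d/d$, which has coefficient $\pm1/d$ on each of the $d$ hooks. The proof of the lower bound therefore gives
\[
\sum_{n\le x}|\mathbf 1_{\mathbb P}(n)-T(n)|^2\ge(1-t+o(1))\frac x{\log x}
\]
for every Type $\mathrm I_j$ sum $T$ of level $R=x^t$.

Let $\Lambda_R(n)=\sum_{m\mid n,\,m\le R}\mu(m)\log(R/m)$. Graham \cite{Graham} proved that $\sum_{n\le x}\Lambda_R(n)^2=x\log R+O(x)$ for $R\le x$. So equality holds for $T=\Lambda_R/\log x$. These weights are thus optimal in mean square at every level $x^t$ with $t<1$, and no fixed number of extra smooth variables improves on them.

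\end{document}
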